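# Variable-step BDF2 is A-stable on every time mesh

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known stability theorems for the variable-step two-step backward differentiation formula (BDF2) on stiff problems restrict the ratio of consecutive steps. The best bound is about 4.8645. We prove that no restriction is needed. On every mesh, BDF2 is stable with constant one for every m-accretive operator on a Hilbert space. On every mesh it also satisfies a parabolic energy estimate and converges with order two for semilinear problems. For analytic semigroups on Banach spaces we prove stability and a weighted maximal ℓᵖ-regularity estimate under any finite ratio bound, and we find the exact ratio threshold for the unweighted estimate.

## 1. Introduction

Let $0=t_0<t_1<\dots<t_N\le T$, $\tau_n=t_n-t_{n-1}$ and $\tau=\max_n\tau_n$. Put $r_1=0$ and $r_n=\tau_n/\tau_{n-1}$ for $n\ge2$. Define
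$$
\partial u^n=\frac{u^n-u^{n-1}}{\tau_n},\qquad
Du^n=(1+\rho_n)\,\partial u^n-\rho_n\,\partial u^{n-1},\qquad
\rho_n=\frac{r_n}{1+r_n}.
$$
The BDF2 scheme for $u'+Au=f$, started as usual with a backward Euler step, is
$$
Du^n+Au^n=f^n,\qquad 1\le n\le N. \tag{1}
$$
The *step-ratio problem* asks how large the $r_n$ may be if (1) is to be stable independently of the stiffness of $A$.

### Previous results

Classical zero-stability has the ratio threshold $1+\sqrt2$ (Grigorieff [6]). For parabolic problems in Hilbert space, stability has been proved under the following ratio bounds.

| Bound | Authors |
|---|---|
| 1.868 | Becker [3] |
| 1.91 | Emmrich [5] |
| 1.9398 | Akrivis, Chen, Han, Yu and Zhang [1] |
| 2.414 | Wang, Mao and Wang [16] |
| 3.561 | Liao and Zhang [13] |
| 4.8645 | Liao, Ji, Wang and Zhang [11]; Zhang and Zhao [17] |

The norms and hypotheses vary among these papers. Liao and Zhang also state scalar A-stability under their bound, and report experiments suggesting that the bound is not necessary.

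The last two rows rest on positivity of the quadratic form $\sum_n\tau_n\,\partial u^n\,Du^n$. That method cannot go further. On a long geometric mesh with ratio $r$, the choice $\partial u^n=\tau_n^{-1/2}$ makes the form negative as soon as $r^{3/2}>1+2r$, that is, $r>4.8645\ldots$.

Li and Liao [10] proved stability on arbitrary meshes for *nonstiff* equations. They require $\tau\le 1/(4L_f)$ and obtain a factor $e^{4L_fT}$, where $L_f$ is the Lipschitz constant of the whole right-hand side. This does not apply to unbounded operators.

In Banach spaces, Grigorieff proved stability for ratios below $1.366$ (see [7] and the account in [16]). Maximal $\ell^p$-regularity of BDF2 was proved for constant steps by Kovács, Li and Lubich [9].

### New results

Define
$$
\theta_n=\frac{r_n}{1+2r_n}\in[0,\tfrac12),\qquad
\Theta_{nk}=(1-\theta_k)\prod_{j=k+1}^n\theta_j,\qquad
\omega_{nk}=\sum_{j=k}^n\tau_j\Theta_{jk},
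$$
and write $(\Theta f)^n=\sum_{k=1}^n\Theta_{nk}f^k$. Since $\theta_1=0$, each row of $\Theta$ sums to one. Also $0<\Theta_{nk}\le2^{k-n}$. Hence, on every mesh, $\omega_{nk}$ increases with $n$ and
$$
0<\omega_{nk}\le2\tau,\qquad \sum_{k=1}^n\omega_{nk}=t_n. \tag{2}
$$

All spaces are complex; real problems are covered by complexification. An operator $A$ on a Hilbert space is *m-accretive* if $\operatorname{Re}\langle Av,v\rangle\ge0$ on its domain $\mathcal D(A)$ and $I+A$ is onto.

**Theorem 1 (A-stability).** *Let $A$ be m-accretive. On every mesh, the solution of (1) satisfies*
$$
\|u^n\|\le\|u^0\|+\sum_{k=1}^n\omega_{nk}\|f^k\|\le\|u^0\|+t_n\max_{k\le n}\|f^k\|.
$$

Every coefficient in the first inequality is optimal, because $u^n=u^0+\sum_k\omega_{nk}f^k$ when $A=0$.

Next let $V\subset H\subset V'$ be a Gelfand triple of Hilbert spaces, with $\|\cdot\|$ the norm of $H$. Let $A(t):V\to V'$ be Hermitian. Assume that, for some $\alpha>0$, all $v\in V$ and all $s,t\in[0,T]$,
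$$
\begin{gathered}
\alpha\|v\|_V^2\le\langle A(t)v,v\rangle\le\beta\|v\|_V^2,\qquad
\|(A(t)-A(s))v\|_{V'}\le L|t-s|\,\|v\|_V,\\
\|A(t)^{-1}(A(t)-A(s))v\|\le L|t-s|\,\|v\|.
\end{gathered}\tag{3}
$$
These conditions hold, for example, for coercive symmetric elliptic Dirichlet problems with smooth coefficients on smooth bounded domains. Write $A_n=A(t_n)$.

**Theorem 2 (energy estimate).** *Assume (3). Let $Du^n+A_nu^n=f^n+\tilde f^n$ with $f^n\in V'$ and $u^0,\tilde f^n\in H$. Put $w^n=A_n^{-1}\sum_{k\le n}\Theta_{nk}A_ku^k$. On every mesh,*
$$
\|u^n\|^2+\sum_{k=1}^n\tau_k\|w^k\|_V^2\le
C\Big[\|u^0\|^2+\sum_{k=1}^n\omega_{nk}\|f^k\|_{V'}^2+\Big(\sum_{k=1}^n\omega_{nk}\|\tilde f^k\|\Big)^2\Big], \tag{4}
$$
*where $C$ depends only on $\alpha,\beta,L,T$.*

**Theorem 3 (convergence).** *Let $u\in C^3([0,T];H)$ solve $u'+A(t)u=F(t,u)$ in one of the following settings:*

*(a) $A(t)=A$ is m-accretive, $u(t)\in\mathcal D(A)$, and $F$ takes values in $H$;*

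*(b) $A(t)$ satisfies (3), $u(t)\in V$, and $F$ takes values in $V'$.*

*Suppose $F(t,\cdot)$ is Lipschitz on $\mathcal B_t=\{v\in H:\|v-u(t)\|\le1\}$, uniformly in $t$. Then there are $\tau_*>0$ and $C$ such that, on every mesh with $\tau\le\tau_*$, the scheme*
$$
DU^n+A_nU^n=F(t_n,U^n),\qquad U^0=u(0),
$$
*has a unique solution with $U^n\in\mathcal B_{t_n}$, and $\max_n\|U^n-u(t_n)\|\le C\tau^2$.*

With $H=H^s(\mathbb T^d)$ and $s>d/2$, this covers smooth solutions of the cubic Schrödinger, Allen–Cahn and Cahn–Hilliard equations. On the divergence-free subspace it covers the Navier–Stokes equations.

Finally, let $A$ be densely defined on a Banach space $X\ne\{0\}$, and let $-A$ generate a bounded analytic semigroup. Thus, for some $\phi\in(0,\pi/2)$,
$$
\|(\lambda-A)^{-1}\|\le K/|\lambda|\qquad(\phi\le|\arg\lambda|\le\pi). \tag{5}
$$
For $1<p<\infty$, the operator has *maximal $L^p$-regularity* if
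$$
\|U'\|_{L^p(0,t;X)}\le K_p\|U'+AU\|_{L^p(0,t;X)} \tag{6}
$$
for all $t\le T$ and all $U\in W^{1,p}(0,t;X)\cap L^p(0,t;\mathcal D(A))$ with $U(0)=0$. Write $\|v\|_p^p=\sum_{n=1}^N\tau_n\|v^n\|^p$.

**Theorem 4 (Banach spaces).** *Assume (5). Fix any $R\in[1,\infty)$ and consider all meshes with $r_n\le R$.*

*(i) The solution of (1) satisfies $\|u^n\|\le C\big(\|u^0\|+\sum_k\omega_{nk}\|f^k\|\big)$, with $C=C(K,\phi,R)$.*

*(ii) If (6) holds and $u^0=0$, then, with $C=C(K,\phi,R,p,K_p)$,*
$$
\|\partial u\|_p+\|Du\|_p+\|Au\|_p\le C\|\Theta f\|_p\le C\Big(\sum_{k=1}^N\omega_{Nk}\|f^k\|^p\Big)^{1/p}.
$$

*(iii) In the setting of (ii), the unweighted estimate $\|\partial u\|_p+\|Au\|_p\le C\|f\|_p$ holds uniformly over these meshes if and only if $R<R_p$, where $R_p$ is the positive root of $r^{1+1/p}=1+2r$.*

*(iv) Let $\mathcal D\hookrightarrow X$ be a Banach space. Let $A(t):\mathcal D\to X$ be isomorphisms that are Lipschitz in $t\in[0,T]$ and satisfy (5) and (6) uniformly. Then the estimate in (ii) holds for $Du^n+A_nu^n=f^n$, $u^0=0$, with a constant that also depends on $T$ and the family $A(\cdot)$.*

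The equation in (iii) gives $R_1=1+\sqrt2$, $R_2=4.8645\ldots$ and $R_p>2^p$. The two well-known thresholds therefore mark where the weights $\omega_{Nk}$ can no longer be replaced by $\tau_k$, for $p=1$ and $p=2$.

There is no conflict with classical zero-stability, which measures a perturbation of $u^1$ without regard to $\tau_1$. Here an arbitrary starting value $u^1\in\mathcal D(A)$ is covered by setting $f^1=\partial u^1+Au^1$. This residual enters with weight at most $2\tau$, as in the stability notion of [10].

### Method

We follow the idea of Liao, Tang and Zhou [12]. A variable-step convolution has no Fourier symbol, so they pass to its inverse, the *discrete orthogonal convolution* (DOC) kernel. They control that inverse by induction on quotients of consecutive kernel entries, and combine this with its column sums, the *discrete complementary convolution* (DCC) kernel.

For BDF2 these kernels are $\tau_n\Theta_{nk}$ and $\omega_{nk}$, and they are known from [13, 17, 10]. Our new step is to invert the whole stiff operator $\partial+\lambda\Theta$ and to study quotients of consecutive entries of that inverse. For imaginary $\lambda$, these quotients are confined by a mesh-dependent invariant region. This replaces positive definiteness.

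## 2. The averaged form of the scheme

The definition of $D$ is equivalent to $\partial u^n=\theta_n\partial u^{n-1}+(1-\theta_n)Du^n$, that is, $\partial u=\Theta Du$. Put $w=\Theta u$, $w^0=0$ and $g=\Theta f$. Then (1) is equivalent to
$$
u^n-u^{n-1}+\tau_nAw^n=\tau_ng^n,\qquad
w^n=\theta_nw^{n-1}+(1-\theta_n)u^n. \tag{7}
$$
By Jensen's inequality, in any norm and for any $p\ge1$,
$$
\sum_{j=1}^n\tau_j\|g^j\|^p\le\sum_{k=1}^n\omega_{nk}\|f^k\|^p. \tag{8}
$$

Let $\mathbf x^n=(u^n,w^n)^{\mathsf T}$ and $\mathbf e=(1,0)^{\mathsf T}$. Solving (7) gives $\mathbf x^n=M_n(A)(\mathbf x^{n-1}+\tau_ng^n\mathbf e)$, where
$$
M_n(\lambda)=s_n(\lambda)\begin{pmatrix}1&-\theta_n\tau_n\lambda\\ 1-\theta_n&\theta_n\end{pmatrix},
\qquad s_n(\lambda)=\frac1{1+(1-\theta_n)\tau_n\lambda}.
$$
The entries of $M_n$ are rational and bounded on $\operatorname{Re}\lambda\ge0$. For $k\le n$ define $(E_{nk},W_{nk})^{\mathsf T}=M_n\cdots M_k\mathbf e$. Then
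$$
u^n=E_{n1}(A)u^0+\sum_{k=1}^n\tau_kE_{nk}(A)g^k, \tag{9}
$$
and the same formula with $W$ in place of $E$ gives $w^n$. From (7),
$$
E_{jk}-E_{j-1,k}=-\lambda\tau_jW_{jk}\quad(j>k),\qquad E_{kk}-1=-\lambda\tau_kW_{kk}. \tag{10}
$$

We use the discrete Grönwall inequality in the following form. If $0\le Q_m\le\Phi_m+\sum_{j<m}b_jQ_j$, with $\Phi_m$ nondecreasing and $b_j\ge0$, then $Q_m\le\Phi_m\exp(\sum_{j<m}b_j)$.

## 3. Proof of Theorem 1

**Lemma 1.** *On every mesh, for $\operatorname{Re}\lambda\ge0$ and $k\le n$,*
$$
\max\{|E_{nk}(\lambda)|,|W_{nk}(\lambda)|\}\le|s_k(\lambda)|\le1.
$$

*Proof.* First let $\lambda=i\mu$ with $\mu>0$. Put $h_j=\mu\tau_j$ and
$$
\Omega_j=\{\zeta\in\mathbb C:\ |\zeta|\le1,\quad \operatorname{Re}\zeta\ge0,\quad 0\le2\operatorname{Im}\zeta\le h_j\}.
$$
We prove by induction on $j\ge k$ that $E_{jk}\ne0$ and $\zeta_j:=W_{jk}/E_{jk}\in\Omega_j$. The induction step will also give $|E_{jk}|\le|E_{j-1,k}|$. At the start, $E_{kk}=s_k$ and $\zeta_k=1-\theta_k\in\Omega_k$.

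Let $j>k$ and write $\zeta=\zeta_{j-1}$, $\theta=\theta_j$, $h=h_j$. Then
$$
E_{jk}=s_j\,Q\,E_{j-1,k},\qquad W_{jk}=s_j\,P\,E_{j-1,k},
$$
where
$$
Q=1-i\theta h\zeta,\qquad P=1-\theta+\theta\zeta.
$$
Since $\theta=\tau_j/(\tau_{j-1}+2\tau_j)$, we have the identity
$$
\theta h_{j-1}=(1-2\theta)h.
$$
Now $|Q|^2=1+2\theta h\operatorname{Im}\zeta+\theta^2h^2|\zeta|^2$. The hypothesis $\zeta\in\Omega_{j-1}$ and the identity give
$$
1\le|Q|^2\le1+\theta hh_{j-1}+\theta^2h^2=1+(1-\theta)^2h^2=|s_j|^{-2}.
$$
Thus $0<|E_{jk}|\le|E_{j-1,k}|$. Since $|P|\le1\le|Q|$, we also have $|\zeta_j|=|P/Q|\le1$.

Next,
$$
|Q|^2\zeta_j=P\overline Q=(1-\theta)+\theta\zeta+\theta(1-\theta)h\,i\overline\zeta+i\theta^2h|\zeta|^2.
$$
Both $\zeta$ and $i\overline\zeta$ lie in the closed first quadrant, so $\zeta_j$ does too.

Finally, (10) gives $E_{j-1,k}/E_{jk}=1+ih\zeta_j$. This quotient has modulus at least one, so
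$$
1\le1-2h\operatorname{Im}\zeta_j+h^2|\zeta_j|^2.
$$
Therefore $2\operatorname{Im}\zeta_j\le h|\zeta_j|^2\le h$, which completes the induction.

We have shown $|W_{nk}|\le|E_{nk}|\le|s_k|$ on the positive imaginary axis. Conjugation and continuity extend this to the whole axis. The functions $E_{nk}/s_k$ and $W_{nk}/s_k$ are the entries of $M_n\cdots M_{k+1}(1,1-\theta_k)^{\mathsf T}$, so they are rational and bounded on the right half-plane. The maximum principle finishes the proof. ∎

Von Neumann's inequality [8, Chapter 7] states that
$$
\|q(A)\|\le\sup_{\operatorname{Re}\lambda\ge0}|q(\lambda)|
$$
for every m-accretive $A$ and every rational $q$ bounded on the right half-plane. Hence $\|E_{nk}(A)\|\le1$. Theorem 1 follows from (9), (8) and (2). ∎

## 4. Proof of Theorem 2

On $\mathbb C^2$ we use the norm
$$
\nu(u,w)=\max\{|u|,|w|,|u-w|\}.
$$

**Lemma 2.** *Let $\lambda>0$, $z=\lambda\tau_n$, $s=s_n(\lambda)$ and $\gamma=s(1-s)/2$. For $\mathbf x\in\mathbb C^2$,*
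$$
\nu(M_n\mathbf x)\le(1-\gamma)\nu(\mathbf x). \tag{11}
$$
*If $h\in\mathbb C$ and $\mathbf x^+=(u^+,w^+)^{\mathsf T}=M_n(\mathbf x+h\mathbf e)$, then*
$$
\nu(\mathbf x^+)^2+\tfrac18z|w^+|^2\le\nu(\mathbf x)^2+5|h|^2/z. \tag{12}
$$

*Proof.* Put $\theta=\theta_n$ and $b=\theta zs$. Since $1-s=(1-\theta)zs$, we have $0\le b\le1-s$. For $\mathbf x=(u,w)^{\mathsf T}$, the vector $(u',w')^{\mathsf T}=M_n\mathbf x$ satisfies
$$
u'=su-bw,\qquad w'=s\big((1-\theta)u+\theta w\big),\qquad u'-w'=s\theta(u-w)-bw. \tag{13}
$$
Write $u'=b(u-w)+(s-b)u$ if $s\ge b$, and $u'=s(u-w)-(b-s)w$ otherwise. This gives $|u'|\le\max(s,b)\,\nu(\mathbf x)$. Also $|w'|\le s\,\nu(\mathbf x)$ and $|u'-w'|\le(1-s/2)\nu(\mathbf x)$. Since $\max(s,1-s/2)\le1-\gamma$, we obtain (11).

We have $\nu(M_n\mathbf e)=s$ and $\gamma=(1-\theta)zs^2/2\ge zs^2/4$. By convexity of the square,
$$
\nu(\mathbf x^+)^2\le\big((1-\gamma)\nu(\mathbf x)+s|h|\big)^2
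\le(1-\gamma)\nu(\mathbf x)^2+\frac{s^2|h|^2}{\gamma}
\le(1-\gamma)\nu(\mathbf x)^2+\frac{4|h|^2}{z}.
$$
Moreover $|w^+|\le s\,\nu(\mathbf x)+|h|/z$, because $s(1-\theta)\le1/z$. Hence $z|w^+|^2\le8\gamma\,\nu(\mathbf x)^2+2|h|^2/z$. Adding one eighth of this inequality gives (12). ∎

To prove Theorem 2 we freeze the operator at the final time, a standard device (see [2]). Put $g=\Theta f$, $\tilde g=\Theta\tilde f$ and $w^0=0$. Applying $\Theta$ to the equation and using the definition of $w^n$ in the theorem, we get
$$
\partial u^n+A_nw^n=g^n+\tilde g^n,\qquad
w^n=\theta_n(w^{n-1}+\eta^n)+(1-\theta_n)u^n.
$$
Here $\eta^n=A_n^{-1}(A_{n-1}-A_n)w^{n-1}$, so $\|\eta^n\|\le L\tau_n\|w^{n-1}\|$.

Fix $m$ and put $B=A_m$. For $n\le m$,
$$
\mathbf x^n=M_n(B)\big(\mathbf x^{n-1}+(\tau_n\tilde g^n,\eta^n)^{\mathsf T}+\tau_n\hat g^n\mathbf e\big),
\qquad \hat g^n=g^n+(B-A_n)w^n.
$$
By the spectral theorem we may identify $H$ with an $L^2$ space on which $B$ is multiplication by a positive function. Then $V$ and $V'$ are weighted $L^2$ spaces, and the recursion holds pointwise almost everywhere. The norm $\mathcal E(u,w)=\|\nu(u,w)\|_{L^2}$ on $H^2=H\times H$ satisfies
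$$
\max(\|u\|,\|w\|)\le\mathcal E(u,w)\le\|u\|+\|w\|.
$$

Set $Y_n^2=\mathcal E(\mathbf x^n)^2+\frac18\sum_{k\le n}\tau_k\|B^{1/2}w^k\|^2$. Integrating (12) yields
$$
Y_n^2\le\big(Y_{n-1}+\tau_n\|\tilde g^n\|+\|\eta^n\|\big)^2+5\tau_n\|B^{-1/2}\hat g^n\|^2.
$$
Induction, using $\sqrt{(a+b)^2+c^2}\le a+\sqrt{b^2+c^2}$ for $a\ge0$, gives
$$
Y_m\le\|u^0\|+\sum_{n\le m}\big(\tau_n\|\tilde g^n\|+\|\eta^n\|\big)+\Big(5\sum_{n\le m}\tau_n\|B^{-1/2}\hat g^n\|^2\Big)^{1/2}. \tag{14}
$$

Let $Q_m=\|u^m\|^2+\|w^m\|^2+\sum_{n\le m}\tau_n\|w^n\|_V^2$, so that $Q_m\le CY_m^2$. The two perturbation terms satisfy
$$
\Big(\sum_{n\le m}\|\eta^n\|\Big)^2\le L^2T\sum_{j\le m}\tau_jQ_{j-1}
$$
and
$$
\sum_{n\le m}\tau_n\|(B-A_n)w^n\|_{V'}^2\le L^2T\sum_{n\le m}(t_m-t_n)\tau_n\|w^n\|_V^2\le L^2T\sum_{j\le m}\tau_jQ_{j-1}. \tag{15}
$$
The last step uses $t_m-t_n=\sum_{n<j\le m}\tau_j$.

Let $\Phi_m$ be the bracket in (4) with $n=m$; it is nondecreasing in $m$. By (14) and (8),
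$$
Q_m\le C\Phi_m+CL^2T\sum_{j\le m}\tau_jQ_{j-1}.
$$
Grönwall's inequality proves (4). ∎

**Remark.** If $r_n\le R$, then $w^k$ may be replaced by $u^k$ in (4), with a constant depending on $R$. This follows from $A_nu^n=(1+\rho_n)A_nw^n-\rho_nA_{n-1}w^{n-1}$.

On arbitrary meshes this replacement is false. Take $A=\lambda>0$, $\|v\|_V^2=\lambda|v|^2$, $u^0=1$, no forcing, $\tau_2=1$ and $\tau_1\to0$. The second step becomes a trapezoidal step (compare [14]), so $u^2\to(2-\lambda)/(2+\lambda)$. Thus $\tau_2\|u^2\|_V^2$ is not bounded uniformly in $\lambda$.

## 5. Proof of Theorem 3

Compose $F(t,\cdot)$ with the metric projection of $H$ onto $\mathcal B_t$. This makes it globally Lipschitz with the same constant.

A step of the modified scheme has the form
$$
U=(I+\sigma A_n)^{-1}\big(b+\sigma F(t_n,U)\big),\qquad \sigma=(1-\theta_n)\tau_n\le\tau,
$$
with $b\in H$ known. In case (a), the operator $\sigma(I+\sigma A_n)^{-1}$ has norm at most $\tau$ on $H$. In case (b), testing the resolvent equation with its solution shows that its norm from $V'$ to $H$ is at most $(\tau/(4\alpha))^{1/2}$. For small $\tau$, each step therefore has a unique solution by the contraction principle.

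Let $\delta^n=Du(t_n)-u'(t_n)$. Taylor's formula gives $\|\delta^1\|\le\frac12\tau\max\|u''\|$. For $n\ge2$, $Du(t_n)$ is the derivative at $t_n$ of the quadratic interpolant. In terms of divided differences,
$$
\delta^n=-\tau_n(\tau_n+\tau_{n-1})\,u[t_{n-2},t_{n-1},t_n,t_n],
$$
so $\|\delta^n\|\le\frac13\tau^2\max\|u'''\|$. By (2),
$$
\sum_{k\le n}\omega_{nk}\|\delta^k\|\le\tau^2\Big(\max\|u''\|+\frac T3\max\|u'''\|\Big).
$$

The error $v^n=U^n-u(t_n)$ satisfies $v^0=0$ and
$$
Dv^n+A_nv^n=F(t_n,U^n)-F(t_n,u(t_n))-\delta^n.
$$
In case (a), apply Theorem 1 and the Cauchy–Schwarz inequality. In case (b), apply Theorem 2 with $\tilde f=-\delta$. Both give
$$
\|v^n\|^2\le C_1\tau^4+C_1\sum_{k\le n}\omega_{Nk}\|v^k\|^2,
$$
with $C_1$ independent of the mesh.

If $4C_1\tau\le1$, then (2) allows us to absorb the term $k=n$. Grönwall's inequality gives $\|v^n\|^2\le2C_1e^{2C_1T}\tau^4$. For small $\tau$ this implies $U^n\in\mathcal B_{t_n}$, so $U$ solves the original scheme. Any solution in these balls also solves the modified scheme, which proves uniqueness. ∎

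## 6. Proof of Theorem 4

Throughout this section $r_n\le R$, and constants do not depend on the mesh. We write $\mu=|\lambda|$ and $z_j=\mu\tau_j$.

Let $q$ be rational, without poles in $\operatorname{Re}\lambda\ge0$, and with $q(0)=q(\infty)=0$. The Dunford integral [8, Chapter 2] and (5) give
$$
\|q(A)\|\le\frac K{2\pi}\sum_\pm\int_0^\infty|q(\mu e^{\pm i\phi})|\,\frac{d\mu}\mu. \tag{16}
$$
Directly from (5), the entries of $M_j(A)$ and the operators $\tau_jAs_j(A)$ are uniformly bounded.

### 6.1 Decay of the inverse kernels

**Lemma 3.** *There are $c\in(0,1)$ and $C$, depending only on $R$ and $\phi$, such that for $|\arg\lambda|\le\phi$ and $k<n$,*
$$
|E_{nk}(\lambda)|+|W_{nk}(\lambda)|\le\frac{C}{\big(1+\mu(t_n-t_{k-1})\big)\big(1+\mu(t_n-t_{k+1})\big)^{c}}.
$$
*For $k=n$ the bound holds without the second factor in the denominator.*

*Proof.* We have $|s_k|\le3/(1+z_k)$, which settles $k=n$. Let $k<n$.

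*Step 1: the positive axis.* Let $\lambda>0$, and let $\|\cdot\|_\nu$ be the operator norm induced by $\nu$. By (13), $\nu(M_j(u,w)^{\mathsf T})\le s_j\nu(u,w)+|w|$. Also, the second entry of $M_{j-1}\mathbf x$ has modulus at most $s_{j-1}\nu(\mathbf x)$. Hence
$$
\|M_jM_{j-1}\|_\nu\le s_j+s_{j-1}\le\frac{4R}{1+z_j}.
$$
By (11), we also have
$$
\|M_jM_{j-1}\|_\nu\le1-\frac{z_j}{4(1+z_j)^2}.
$$
Use the first bound when $1+z_j\ge16R^2$ and the second otherwise. This gives
$$
\|M_jM_{j-1}\|_\nu\le(1+z_j)^{-2c_0},\qquad c_0=\frac1{2048R^4}.
$$
Group the factors of $M_n\cdots M_{k+1}$ into pairs $M_jM_{j-1}$, once with $j$ even and once with $j$ odd. Unpaired factors have norm at most one. The geometric mean of the two resulting bounds is
$$
\|M_n\cdots M_{k+1}\|_\nu\le\Pi(\lambda)^{-c_0},\qquad \Pi(\mu):=\prod_{j=k+2}^n(1+\mu\tau_j).
$$

*Step 2: the sector.* Let $q$ be $E_{nk}/s_k$ or $W_{nk}/s_k$. Lemma 1 gives $|q|\le1$ in the first quadrant. Since $\nu(1,1-\theta_k)=1$ and $\Pi$ is nondecreasing, Step 1 gives $|q|\le\Pi(\mu)^{-c_0}$ on the ray $[\mu,\infty)$.

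The harmonic measure of this ray in the quadrant, seen from $\mu e^{i\psi}$ with $0<\psi<\pi/2$, is $\frac12-\frac\psi\pi$. This follows by mapping the quadrant onto the upper half-plane by $\lambda\mapsto\lambda^2$. The two-constants theorem [15, §4.3] therefore gives
$$
|q(\mu e^{i\psi})|\le\Pi(\mu)^{-c_0(1/2-\psi/\pi)}.
$$
Define $c$ by $2c=c_0(\frac12-\frac\phi\pi)$. By conjugation and continuity,
$$
|E_{nk}(\lambda)|+|W_{nk}(\lambda)|\le\frac{6}{1+z_k}\,\Pi(\mu)^{-2c}\qquad(|\arg\lambda|\le\phi). \tag{17}
$$

*Step 3: bounding the product.* First, $\Pi(\mu)\ge1+\mu(t_n-t_{k+1})$.

Second, choose $Z\ge1$ with $(1+RZ)^c\ge1+R$. By concavity, $1+\min(z/Z,R)\le(1+z)^c$ for all $z\ge0$. Put $\sigma_j=z_k+\dots+z_j$. For $j>k$ we have $z_j\le R\sigma_{j-1}$, so
$$
\frac{Z+\sigma_j}{Z+\sigma_{j-1}}\le1+\min(z_j/Z,R)\le(1+z_j)^c.
$$
Multiplying over $k+2\le j\le n$ gives
$$
\Pi(\mu)^{-c}\le\frac{Z+\sigma_{k+1}}{Z+\sigma_n}\le\frac{C(1+z_k)}{1+\mu(t_n-t_{k-1})}.
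$$
Apply these two estimates to the two factors $\Pi(\mu)^{-c}$ in (17). ∎

**Proof of (i).** Let $S=t_n-t_{k-1}$ and $q(\lambda)=E_{nk}(\lambda)-(1+S\lambda)^{-1}$. By (10) and Lemma 1, $|1-E_{nk}|\le\mu S$. Together with Lemma 3, this gives $|q|\le C\min\{\mu S,(\mu S)^{-1}\}$ in the sector. By (16) and (5), $\|E_{nk}(A)\|\le C$. Now use (9) and (8). ∎

### 6.2 Comparison with the continuous equation

Fix $n$ and write $S_k=t_n-t_{k-1}$ and $a=c/(2+c)$. Define
$$
\kappa_k=\frac1{S_k}\Big(\frac{\tau_n}{S_{k+2}}\Big)^a\quad(1\le k\le n-2),\qquad
\kappa_k=\frac1{S_k}\quad(k\ge n-2).
$$
The definitions agree at $k=n-2$, and $\kappa_k$ increases with $k$ for $1\le k\le n$.

For $k\le n-2$, concavity gives
$$
\frac{\tau_k}{S_k}\le1-\frac{S_{k+2}}{S_k}\le\frac1a\Big(1-\Big(\frac{S_{k+2}}{S_k}\Big)^a\Big).
$$
The resulting sum telescopes:
$$
\sum_{k=1}^n\tau_k\kappa_k\le2+\frac{\tau_n^a}{a}\sum_{k\le n-2}\big(S_{k+2}^{-a}-S_k^{-a}\big)\le2+\frac2a. \tag{18}
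$$

**Lemma 4.** *Set $E_{n-1,n}=0$. For $1\le k\le n$, let $\Delta$ be either $E_{nk}-W_{nk}$ or $E_{n-1,k}-W_{nk}$. Then $\|A\Delta(A)\|\le C\kappa_k$.*

*Proof.* Suppose first that $k\ge n-2$. The bounds on $M_j(A)$ and $\tau_kAs_k(A)$ give $\|A\Delta(A)\|\le C/\tau_k$. This suffices because $S_k\le(1+R+R^2)\tau_k$.

Now let $k\le n-3$ and $|\arg\lambda|=\phi$. Since $\tau_n\le R\tau_{n-1}$,
$$
t_{n-1}-t_{k-1}\ge\frac{S_k}{1+R},\qquad t_{n-1}-t_{k+1}\ge\frac{S_{k+2}}{1+R}.
$$
Lemma 3, applied at levels $n$ and $n-1$, gives
$$
|\Delta|\le C(\mu S_k)^{-1}(\mu S_{k+2})^{-c}. \tag{19}
$$

For a second bound, put $d_j=E_{jk}-W_{jk}$. Then $d_k=\theta_ks_k$. By (7) and (10),
$$
d_j=\theta_j(d_{j-1}-\lambda\tau_jW_{jk})\qquad(j>k).
$$
We claim that
$$
|d_j|\le|s_k|\,\tau_j\Big(\mu+\frac1{t_j-t_{k-1}}\Big).
$$
This is clear for $j=k$. The induction step follows from $|W_{jk}|\le|s_k|$ and the two inequalities
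$$
\theta_j(\tau_{j-1}+\tau_j)\le\tau_j,\qquad
\frac{\theta_j\tau_{j-1}}{\sigma}\le\frac{\tau_j}{\sigma+\tau_j},
$$
where $\sigma=t_{j-1}-t_{k-1}\ge\tau_{j-1}$. Both follow from $\theta_j=\tau_j/(\tau_{j-1}+2\tau_j)$.

The claim, (10) and $S_k\le(1+R)\tau_k+S_{k+2}$ now give
$$
|\Delta|\le2|s_k|\,\tau_n\Big(\mu+\frac1{S_k}\Big)\le C\frac{\tau_n}{S_k}(1+\mu S_{k+2}). \tag{20}
$$

By (19), the rational function $\lambda\Delta(\lambda)$ vanishes at infinity, so (16) applies to it. Put $\delta=\tau_n/S_{k+2}\le1$ and substitute $y=\mu S_{k+2}$. Then (19) and (20) yield
$$
\|A\Delta(A)\|\le\frac C{S_k}\int_0^\infty\min\{y^{-1-c},\ \delta(1+y)\}\,dy\le\frac{C\delta^a}{S_k}.
$$
For the last inequality, split the integral at $y=\delta^{-1/(2+c)}$. ∎

**Proof of (ii).** Let $U$ be the continuous piecewise linear interpolant of the $u^n$. By (7), on $(t_{n-1},t_n)$,
$$
U'+AU=g^n+A(U-w^n). \tag{21}
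$$
Let $G(t)=\|g^k\|$ on $(t_{k-1},t_k)$ and $G=0$ outside $(0,t_N)$. Let $G^*$ be its uncentred Hardy–Littlewood maximal function.

For $t\in(t_{n-1},t_n)$, the vector $U(t)-w^n$ is a convex combination of $u^n-w^n$ and $u^{n-1}-w^n$. By (9) and Lemma 4,
$$
\|A(U(t)-w^n)\|\le C\sum_{k=1}^n\tau_k\kappa_k\|g^k\|.
$$
Put $\kappa_0=0$. Since $\kappa_k$ increases, summation by parts gives
$$
\begin{aligned}
\sum_{k=1}^n\tau_k\kappa_k\|g^k\|
&=\sum_{k=1}^n(\kappa_k-\kappa_{k-1})\int_{t_{k-1}}^{t_n}G\\
&\le G^*(t)\sum_{k=1}^n(\kappa_k-\kappa_{k-1})S_k
=G^*(t)\sum_{k=1}^n\tau_k\kappa_k.
\end{aligned}
$$
By (18) and the maximal inequality $\|G^*\|_{L^p}\le C_p\|G\|_{L^p}$, the right side of (21) has $L^p$ norm at most $C\|g\|_p$. Since $U(0)=0$, (6) gives
$$
\|\partial u\|_p=\|U'\|_{L^p}\le C\|g\|_p.
$$

The same bound follows for $Aw=g-\partial u$. Finally,
$$
Au^n=(1+\rho_n)Aw^n-\rho_nAw^{n-1},\qquad Du^n=(1+\rho_n)\partial u^n-\rho_n\partial u^{n-1}.
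$$
Shifting the index by one increases $\|\cdot\|_p$ by a factor of at most $R^{1/p}$. This bounds $Au$ and $Du$, and (8) completes the proof. ∎

**Proof of (iii).** The function $\chi(r)=r^{1+1/p}/(1+2r)$ increases strictly from $0$ to $\infty$, and $\chi(R_p)=1$. From $g^n=\theta_ng^{n-1}+(1-\theta_n)f^n$ we get
$$
\tau_n^{1/p}\|g^n\|\le\chi(R)\,\tau_{n-1}^{1/p}\|g^{n-1}\|+\tau_n^{1/p}\|f^n\|,
$$
where the first term on the right is absent for $n=1$. If $R<R_p$, then $\|g\|_p\le\|f\|_p/(1-\chi(R))$, and (ii) gives the estimate.

Suppose $R\ge R_p$. Fix $N$ and take $\tau_n=hR^{n-1}$, $f^1=v\ne0$ and $f^n=0$ for $n>1$. Then $g^n=(R/(1+2R))^{n-1}v$.

As $h\to0$, the operators $\tau_kAs_k(A)$ tend to zero strongly, because they are uniformly bounded and $\mathcal D(A)$ is dense. Hence $Aw^n=\sum_k\tau_kAW_{nk}(A)g^k\to0$, and so $\partial u^n\to g^n$. Therefore
$$
\frac{\|\partial u\|_p^p}{\|f\|_p^p}\longrightarrow\sum_{n=1}^N\chi(R)^{p(n-1)}\ge N.
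$$
Since $N$ is arbitrary, no uniform constant exists. ∎

**Proof of (iv).** Let $L$ be the Lipschitz constant of $A(\cdot)$. The inverses $A(t)^{-1}:X\to\mathcal D$ are uniformly bounded, by continuity on $[0,T]$. Put $w=\Theta u$, $w^0=0$ and $Q_m=\sum_{n\le m}\tau_n\|w^n\|_{\mathcal D}^p$. Then
$$
\sum_{k\le n}\Theta_{nk}A_ku^k=A_nw^n+b^n,
$$
where $b^0=0$ and $b^n=\theta_n\big(b^{n-1}+(A_{n-1}-A_n)w^{n-1}\big)$. By this recursion and Hölder's inequality,
$$
\|b^n\|\le LR\sum_{j<n}\tau_j\|w^j\|_{\mathcal D}\le CQ_{n-1}^{1/p}.
$$

For $n\le m$ the scheme reads
$$
\partial u^n+A_mw^n=g^n+(A_m-A_n)w^n-b^n.
$$
The proof of (ii) applies to (7) with any right-hand side. Apply it to $A_m$ on $[0,t_m]$. Bound the middle term as in (15), using $(t_m-t_n)^p\le T^{p-1}(t_m-t_n)$. This gives
$$
Q_m\le C\|g\|_p^p+C\sum_{j\le m}\tau_jQ_{j-1}.
$$
Grönwall's inequality yields $Q_N\le C\|g\|_p^p$. This bounds $\partial u^n=g^n-A_nw^n-b^n$. The bounds for $A_nu^n$ and $Du^n$ follow by shifting indices as in (ii). ∎

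## 7. Scope

The step-ratio problem for linear stability in Hilbert space is settled by Theorem 1: there is no threshold. We make no claim about step-by-step energy dissipation or maximum principles for nonlinear gradient flows. Some regularity of $A(t)$ in time is needed, since variable-step BDF2 can be unstable for dissipative problems with arbitrarily varying coefficients [4].
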